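\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cls}{\mathsf{cls}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\act}{\mathcal{G}}

\title{Dynamic Submodular Cover with\\ Cost-Independent Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the dynamic submodular cover problem, a fixed ground set of items with costs is given, and monotone submodular functions arrive and depart. We must keep a cheap set of items on which every active function attains its maximum, while changing few items per update (the \emph{recourse}). Normalize all nonzero marginals to be at least $1$. Let $F$ bound the total value of a single item, let $C$ be the ratio between the largest and smallest costs, and let $w$ be the maximum value of the function being updated.

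Gupta and Levin (FOCS 2020) gave an $O(\log F)$-approximation with \emph{amortized} recourse $O(w\log C)$. They removed the $\log C$ factor only for a subclass of functions. Whether it can be removed in general was left open, and so was any worst-case guarantee.

We resolve both issues by running the robust reconfiguration scheme of Solomon and Uzrad, designed for set cover with small $C$, at all cost scales under one shared budget. Our algorithms are deterministic and allow arbitrary costs and arbitrary monotone submodular functions.
\begin{itemize}
\item We maintain an $O(\log F)$-approximation with \emph{worst-case} recourse $O(w)$, which is the optimal recourse. In fact the recourse is $O(k)$, where $k\le w$ is the number of items that a cheapest-first scan needs to cover the updated function alone. This algorithm may take exponential time.
\item In polynomial time, we get approximation $O(\log F)$ with worst-case recourse $O(w\log^{\delta}F)$ for any constant $\delta>0$, or approximation $O(\log F\log\log F)$ with worst-case recourse $O(w)$. Neither loss occurs if $k=O(1)$, if $C=O(1)$, or for the subclass of Gupta and Levin.
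\end{itemize}
\end{abstract}

\section{Introduction}

An instance of the \emph{submodular cover} problem consists of a ground set $N$ of items, a cost $c(j)>0$ for each item $j$, and a monotone submodular function $f:2^N\to\mathbb{R}_{\ge0}$ with $f(\emptyset)=0$. A set $X\subseteq N$ is a \emph{cover} if $f(X)=f(N)$, and we seek a cover that minimizes $c(X)=\sum_{j\in X}c(j)$. Set cover is the case of coverage functions. Other cases include set multicover, covering integer programs over $0/1$ variables, and spanning several matroids with one set. Wolsey \cite{Wol82} showed that the greedy algorithm achieves approximation $1+\ln F$, where $F$ is the ratio between the largest and the smallest nonzero marginal of $f$. Already for set cover, a logarithmic factor is unavoidable in polynomial time unless $\mathsf{P}=\mathsf{NP}$ \cite{DS14}.

\paragraph{Dynamic Submodular Cover.}
We work in the model of Gupta and Levin \cite{GL20}. The items and their costs are fixed, and $C=\max_j c(j)/\min_j c(j)$. An initially empty collection $\act$ of \emph{active} functions changes over time. Each update inserts or deletes one nonzero monotone submodular function $g$ with $g(\emptyset)=0$, accessed by value queries. After each update we must output a cover of $f=\sum_{g\in\act}g$, that is, a set that covers every active function.

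We write $g(T\mid S)=g(S\cup T)-g(S)$. We normalize so that every nonzero marginal $g(j\mid S)$ of every function is at least $1$, as holds for integer-valued functions. We are given a number $F\ge4$ such that $f(\{j\})\le F$ for all items $j$ at all times.

\paragraph{Recourse.}
The recourse of an update is the number of items that enter or leave the output. It has to depend on the updated function, since one function may require many items. The measure used in \cite{GL20} is $w(g)=g(N)$. We also use a finer one. Scan the items in nondecreasing order of cost, and keep each item that has a positive marginal under $g$ with respect to the items kept so far. The result $K_g$ covers $g$; we call it the \emph{naive cover} of $g$, and set $k(g)=|K_g|$. Then
\[
1\le k(g)\le w(g)\le F\cdot k(g).
\]
Recourse $\Omega(w(g))$ cannot be avoided in general. For $g(S)=|S\cap T|$, where $T$ is disjoint from the current output, all $w(g)=k(g)=|T|$ items of $T$ must be added at once.

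\paragraph{Amortized Versus Worst-case.}
An amortized bound controls only the total recourse, so a single small update may replace the whole solution. Ruling this out is hardest when costs vary widely. One deletion can then shrink the optimum by an arbitrary factor, and a collection of cheap items that was negligible a moment ago becomes the dominant part of the cost. The algorithm must keep every cost scale in good shape in advance, although it can afford to work on only a few items at a time.

\paragraph{Our Focus.}
We ask for the approximation of the static greedy algorithm, up to a constant factor, together with recourse proportional to the size of the update, in \emph{every} update and for \emph{all} costs.

\subsection{Prior Work}

\paragraph{General Functions, Amortized Recourse.}
The algorithm of \cite{GL20} maintains an $O(\log F)$-approximation with total recourse $O\big((1+\log C)\sum_t w(g_t)\big)$, where $g_t$ is the function in the $t$th update. To our knowledge this is the best bound known for the problem.

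\paragraph{3-Increasing Functions, Amortized Recourse.}
A submodular function $g$ is \emph{3-increasing} if for every $S$ and all distinct $i,j,l\notin S$,
\begin{equation}\label{eq:three}
g(j\mid S)-g(j\mid S+l)\;\ge\; g(j\mid S+i)-g(j\mid S+i+l).
\end{equation}
For this class, \cite{GL20} obtains total recourse $O(\sum_t w(g_t))$ with a logarithmic approximation. The class contains the coverage functions, but it does not contain $\min\{2,|S|\}$. Hence it excludes multicover, and matroid rank functions in general.

\paragraph{Set Cover, Worst-case Recourse.}
More is known for set cover on $n$ elements. Gupta, Krishnaswamy, Kumar and Panigrahi \cite{GKKP17} achieved approximation $O(\log n)$ with constant amortized recourse, and with constant worst-case recourse in exponential time. Building on \cite{SUZ24}, Solomon and Uzrad \cite{SU25} achieved approximation $(2+\epsilon)\ln n$ with worst-case recourse $O(C/\epsilon)$ and fast updates. Bhattacharya, Cen and Panigrahi \cite{BCP25} obtained worst-case recourse $O(\log n)$ with fast updates for unit costs. Two recent preprints \cite{WSCa,WSCb} treat weighted set cover, the first with constant worst-case recourse. We claim nothing new for set cover itself.

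\paragraph{Other Models.}
The algorithms of \cite{BBLS23,FKLS26} compare their total recourse with that of an offline algorithm, and \cite{BGHJM24} considers a fixed submodular function over a changing ground set. These works do not bound the recourse of individual updates in the present model.

\medskip
\noindent The work of \cite{GL20} thus leaves the following question, which was open even for amortized recourse.

\begin{tcolorbox}[width=\linewidth, sharp corners=all, colback=white!95!black]
\begin{question}\label{q1}
Is there an $O(\log F)$-approximation for dynamic submodular cover with recourse $O(w(g))$, for all submodular functions and all costs? Can this bound hold in the worst case?
\end{question}
\end{tcolorbox}

\subsection{Our Contribution}

The answer to both parts of Question~\ref{q1} is yes. Our results follow from one transformation. Its input is a \emph{penalty system}, which says how much an uncovered function matters at each cost scale, and a static \emph{$\alpha$-oracle}, which trades cost against penalty at a single scale. The total penalty of a function $g$ over all scales is its \emph{weight} $\omega(g)$. These notions are defined in Section~\ref{sec:scales}.

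\begin{thm}[Black-box Transformation]\label{thm:bb}
Given a penalty system with weights $\omega$ and an $\alpha$-oracle for it, one can deterministically maintain an $O(\alpha\log F)$-approximate cover, with worst-case recourse $O(\omega(g))$ for the insertion or deletion of $g$.
\end{thm}

\noindent With an oracle based on exhaustive search, we obtain our main result.

\begin{thm}[Optimal Recourse]\label{thm:opt}
For arbitrary costs and arbitrary monotone submodular functions, there is a deterministic algorithm that maintains an $O(\log F)$-approximate cover, with worst-case recourse $O(k(g))\le O(w(g))$ for the insertion or deletion of $g$.
\end{thm}

\noindent\textbf{Remarks.}
(1) Compared with \cite{GL20}, the bound holds in the worst case, the $\log C$ factor is gone, and $w(g)$ is replaced by $k(g)$. The last change can be large. A knapsack covering constraint with integer coefficients has $w(g)$ equal to its right-hand side, whereas $k(g)$ is at most its number of variables.
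(2) Theorem~\ref{thm:opt} is a statement about online algorithms, and its running time may be exponential.

\medskip
\noindent We say that an algorithm runs in \emph{polynomial time} if its time per update is polynomial in $|N|$, $|\act|$, $\log C$, $\log F$ and its recourse bound. Value queries and real arithmetic have unit cost. Logarithms are binary, and we let
\[
h(g)=\min\{k(g),\,1+\log C,\,\log F\}.
\]

\begin{thm}[Polynomial Time]\label{thm:poly}
For arbitrary costs, arbitrary monotone submodular functions and any $\delta\in(0,\frac12]$, there is a deterministic polynomial-time algorithm that maintains an $O(\frac1\delta\log F)$-approximate cover with worst-case recourse
\[
O\Big(k(g)^{1-\delta}\big(w(g)\,h(g)\big)^{\delta}\Big)\;\le\;O\big(w(g)\,h(g)^{\delta}\big).
\]
The hidden constants do not depend on $\delta$.
\end{thm}

\noindent Taking $\delta$ to be a constant, $1/(2+\log\log F)$, or $1/(2+\log F)$, and using $w(g)\le F\,k(g)$ in the last case, gives:

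\begin{cor}\label{cor:poly}
Each of the following can be achieved deterministically in polynomial time.
\begin{enumerate}[noitemsep]
\item Approximation $O(\log F)$ with worst-case recourse $O(w(g)\,h(g)^\delta)$, for any constant $\delta>0$.
\item Approximation $O(\log F\log\log F)$ with worst-case recourse $O(w(g))$.
\item Approximation $O(\log^2F)$ with worst-case recourse $O(k(g))$.
\end{enumerate}
\end{cor}

\noindent Our last result deamortizes the second bound of \cite{GL20}.

\begin{thm}[3-Increasing Functions]\label{thm:three}
If all functions are 3-increasing, then for arbitrary costs there is a deterministic polynomial-time algorithm that maintains an $O(\log F)$-approximate cover with worst-case recourse $O(w(g))$.
\end{thm}

\noindent\textbf{Remarks.}
(1) The first item of Corollary~\ref{cor:poly} already improves on \cite{GL20} among polynomial-time algorithms. Its recourse is $O(w(g))$ whenever $C=O(1)$ or $k(g)=O(1)$. For example, weighted multicover with bounded requirements gets constant worst-case recourse.
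(2) For general functions in polynomial time, we fall short of Question~\ref{q1} by a factor of $\log\log F$ in the approximation, or of $\log^\delta F$ in the recourse. We do not know whether this loss is necessary.
(3) We have not optimized the constants.

\medskip
\noindent The starting point of this work is the method of \cite{SU25}. A greedy solution is \emph{robust}: it stays affordable for a number of updates proportional to its size. There is therefore time to buy it gradually and then gradually remove the old solution. We also use the idea of \cite{GKKP17} that a demand should count for less when it is expensive to satisfy; its submodular form is the mutual coverage of \cite{GL20}. Serving the highest troubled level first appears in the deletion-only Steiner tree algorithm of \cite{GK14}. Our additions are a robustness bound that is summable over all cost scales, a scheduler that shares one budget among the scales, and concave penalties that make a greedy oracle work without assumption \eqref{eq:three}.

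\subsection{Organization}
Section~\ref{sec:robust} develops the robustness property, first for the static greedy algorithm and then across cost scales. Section~\ref{sec:bb} proves Theorem~\ref{thm:bb}. Section~\ref{sec:pen} constructs the penalty systems and oracles that yield Theorems~\ref{thm:opt}, \ref{thm:poly} and~\ref{thm:three}.

\section{The Robustness Property}\label{sec:robust}

This section leads up to Lemma~\ref{lem:robust}. The lemma bounds solutions computed now, at all cost scales together, in terms of a cover of a \emph{future} instance.

\subsection{The Robustness Property I: The Static Greedy Algorithm}\label{sec:warm}

Suppose the greedy algorithm is stopped once no item gains more than $\theta$ per unit of cost. The following is a submodular counterpart of the robustness observation in \cite{SU25}.

\begin{obs}[Warm-up: Greedy prefixes are robust]\label{obs:warm}
Suppose that $f(j\mid P)\le\theta\,c(j)$ for all items $j$. Delete functions $g$ whose values $w(g)$ sum to $E$, insert any functions, and let $Y$ cover the new instance. Then $f(N\mid P)\le E+\theta\,c(Y)$, where $f$ is the function before the updates.
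\end{obs}

\begin{proof}
The set $Y$ covers all surviving functions, so $f(N\mid Y)\le E$. Hence
\[
f(N\mid P)=f(N\mid P\cup Y)+f(Y\mid P)\le E+\sum_{j\in Y}f(j\mid P)\le E+\theta\,c(Y).\qedhere
\]
\end{proof}

\paragraph{One prefix per scale is not enough.}
With arbitrary costs we need a prefix for every scale $\theta=2^{-a}$. Observation~\ref{obs:warm} charges the same $E$ to each of them, so every scale ages with every update, and the recourse is multiplied by the number of scales.

For set cover, one can let an element age mainly the scales near the cost of its cheapest set. The analogue here is to track the residual $g(T\mid P)$ of a set $T$ of cheap items. For general functions, however, the greedy algorithm cannot see how to reduce this residual. Take $g(S)=\min\{2,|S|\}$ on one cheap item $x$ and two expensive items $y,z$. Then $g(x\mid P)=1$ for $P=\emptyset,\{y\},\{z\}$, while $g(x\mid\{y,z\})=0$. The definitions below separate the accounting across scales from this computational issue, which is handled in Section~\ref{sec:pen}.

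\subsection{The Robustness Property II: All Cost Scales}\label{sec:scales}

\subsubsection{Preliminaries}

Let $D=\lceil\log F\rceil$. Scale the costs so that the smallest is $2^D$, and round each cost down to a power of two. This loses a factor of $2$ in the approximation; the naive covers $K_g$ are kept as they were. From now on $c(j)=2^{\cls(j)}$, where the \emph{class} $\cls(j)$ is an integer between $D$ and $A=D+\lfloor\log C\rfloor$.

The \emph{levels} are $0,1,\dots,A$. We write $N_a$, $N_{<a}$ and $N_{\le a}$ for the sets of items whose class is $a$, less than $a$, and at most $a$. In particular $N_{\le i}=N$ for $i\ge A$. The \emph{window} of level $a$ is
\[
W_a=\{j: a\le\cls(j)\le a+D\}.
\]

Say that $P$ \emph{spans} $T$ under $g$ if $g(T\mid P)=0$. We use some standard facts about monotone submodular functions. The value $g(T\mid P)$ is nondecreasing in $T$ and nonincreasing in $P$. A set spans $T$ if it spans each item of $T$. If $P$ spans $T$ and $P\cup T$ spans $T'$, then $P$ spans $T'$.

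Let $k_a(g)=|K_g\cap N_a|$. By the construction of $K_g$, and since each of its items gains at least $1$,
\begin{equation}\label{eq:naive}
K_g\cap N_{\le a}\text{ spans }N_{\le a}\text{ under }g,\qquad\text{and}\qquad g(N_{\le a}\mid N_{<a})\ge k_a(g).
\end{equation}

\subsubsection{Penalties, Oracles and Plans}

\begin{defn}\label{def:pen}
A \emph{penalty system} assigns to each function $g$ and level $a$ a map $R_{g,a}:2^N\to\mathbb{R}_{\ge0}$ such that for all $P,U\subseteq N$:
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item $R_{g,a}$ is nonincreasing, $R_{g,a}(P)=R_{g,a}(P\cup N_{<a})$, and $R_{g,a}(P)=0$ if $P$ covers $g$;
\item $R_{g,a}(P)\ge\min\{g(N_{\le a}\mid P\cup N_{<a}),\,k_a(g)\}$;
\item $R_{g,a+1}(P)\le2R_{g,a}(P)$ if $a<A$;
\item $R_{g,a}(P)-R_{g,a}(P\cup U)\le\sum_{j\in U}g(\{j\})$.
\end{enumerate}
The \emph{weight} of $g$, and of an update of $g$, is $\omega(g)=\sum_{a=0}^A R_{g,a}(\emptyset)$. We write $R_a=\sum_{g\in\act}R_{g,a}$.
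\end{defn}

\noindent By (P2) and \eqref{eq:naive},
\begin{equation}\label{eq:weight}
R_{g,a}(\emptyset)\ge k_a(g),\qquad\text{and so}\qquad\omega(g)\ge k(g)\ge1.
\end{equation}
Throughout, fix $\tau=1024$.

\begin{defn}\label{def:oracle}
Let $\alpha\ge1$. An \emph{$\alpha$-oracle} is a deterministic procedure that receives the active functions, a level $a$ and a \emph{base} $P\subseteq N_{\le a+D}$, and returns $Q^0\subseteq W_a$ such that:
\begin{enumerate}[label=(O\arabic*),noitemsep]
\item $c(Q^0)/2^a\le R_a(P)/\tau$;
\item $R_a(P\cup Q^0)\le R_a(U)+\alpha\tau\,c(U)/2^a$ for every $U\subseteq W_a$.
\end{enumerate}
\end{defn}

\noindent The \emph{plan} for level $a$ over the base $P$ is the set $Q\subseteq W_a$ computed as follows. Start with $Q=Q^0$. For each active $g$ in a fixed order, scan $K_g\cap N_a$, and add each item $j$ for which $g(j\mid P\cup Q\cup N_{<a})>0$. The \emph{value} of the plan is
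\[
\val_a(P)=c(Q)/2^a+2R_a(P\cup Q).
\]

\begin{obs}\label{obs:plan}
The set $P\cup Q\cup N_{<a}$ spans $N_{\le a}$ under every active function. Moreover,
$\val_a(P)\le R_a(P)/\tau+3R_a(P\cup Q^0)$.
\end{obs}

\begin{proof}
After the scan for $g$, the set $P\cup Q\cup N_{<a}$ spans $K_g\cap N_{\le a}$, and hence spans $N_{\le a}$ by \eqref{eq:naive}. This scan adds at most $k_a(g)$ items, and each of them lowers $g(N_{\le a}\mid P\cup Q\cup N_{<a})$ by at least $1$. By (P2) it therefore adds at most $R_{g,a}(P\cup Q^0)$ items, each of cost $2^a$. With (O1), this gives $c(Q)/2^a\le R_a(P)/\tau+R_a(P\cup Q^0)$. Finally, $R_a(P\cup Q)\le R_a(P\cup Q^0)$.
\end{proof}

\noindent We spread the cost of a set $Y$ over the levels by defining
\[
\lambda_a(Y)=\sum_{j\in Y:\ \cls(j)\ge a}\min\{c(j)/2^a,\,2^D\},\qquad\Lambda_a(Y)=\sum_{b=a}^A\lambda_b(Y).
\]

\begin{obs}\label{obs:spread}
We have $2^a\Lambda_a(Y)\le2c(Y)$ for every $a$, and $\sum_a2^a\Lambda_a(Y)\le2(D+2)\,c(Y)$.
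\end{obs}

\begin{proof}
The first bound follows from $\lambda_b(Y)\le c(Y)/2^b$. For the second, $\sum_a2^a\Lambda_a(Y)\le2\sum_b2^b\lambda_b(Y)$. An item $j$ contributes $c(j)$ to $2^b\lambda_b(Y)$ for the $D+1$ levels $b$ whose window contains it. It contributes $2^{b+D}$ for each lower level, and these terms sum to at most $c(j)$.
\end{proof}

\begin{lem}[Plans are Robust]\label{lem:robust}
Fix the current active functions and a base $P_b$ for each level $b$. Let $Y$ cover the instance obtained after further updates of total weight at most $E$. Then for every level $a$,
\[
\sum_{b\ge a}\val_b(P_b)\;\le\;\frac1\tau\sum_{b\ge a}R_b(P_b)+3E+3\alpha\tau\,\Lambda_a(Y).
\]
In addition, $R_0(\emptyset)\le E+\Lambda_0(Y)$. All penalties here refer to the current active functions.
\end{lem}

\begin{proof}
Every surviving function has zero penalty on $Y$, and a deleted function $g$ has $\sum_bR_{g,b}(Y)\le\omega(g)$. Therefore
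\begin{equation}\label{eq:deleted}
\sum_{b=0}^A R_b(Y)\le E.
\end{equation}
Fix a level $b$, let $Q^0$ be the oracle's answer for it, and let $U=Y\cap W_b$. By (P1) and (P4),
\[
R_b(U)\le R_b(Y\cap N_{\le b+D})\le R_b(Y)+F\cdot|Y\setminus N_{\le b+D}|.
\]
Each $j\in U$ contributes $c(j)/2^b$ to $\lambda_b(Y)$, and each $j\in Y\setminus N_{\le b+D}$ contributes $2^D\ge F$. So (O2) gives
\[
R_b(P_b\cup Q^0)\le R_b(Y)+\alpha\tau\,\lambda_b(Y).
\]
Substitute this into Observation~\ref{obs:plan}, sum over $b\ge a$, and apply \eqref{eq:deleted}. This proves the first bound.

For the second, every class is at least $D$, so $\lambda_0(Y)=2^D|Y|$. By (P4) and \eqref{eq:deleted}, we get $R_0(\emptyset)\le R_0(Y)+F|Y|\le E+\Lambda_0(Y)$.
\end{proof}

\noindent Unlike Observation~\ref{obs:warm}, the lemma charges $E$ only once for all the levels together.

\section{$O(\omega(g))$ Worst-case Recourse: Black-box Transformation}\label{sec:bb}

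In this section we prove Theorem~\ref{thm:bb}. Fix a penalty system and an $\alpha$-oracle for it.

\subsection{Overview}

Each level holds some items, and may rely on the items held below it. When the cost and penalty of a level far exceed the value of a fresh plan, the level adopts that plan. As in \cite{SU25}, it first buys the new items one by one and then retires the old ones, and functions inserted in the meantime are covered naively.

Two difficulties arise from having many levels. First, higher levels may rely on an item that is being retired. We therefore pass the item to the next level, and discard it only at the level equal to its class. Level $a$ measures costs in units of $2^a$, so passing an item up halves its measured cost, and this pays for the work it may trigger.

Second, many levels may need work at once. We always serve the highest such level. For the analysis, we look back to the last moment at which no level $\ge a$ needed work. Since then the whole budget has been spent on these levels, so few updates can have occurred relative to their size, and Lemma~\ref{lem:robust} applies.

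\subsection{Algorithm}

Each level $a$ stores three sets, all initially empty: the \emph{kept} items $S_a$, the \emph{retiring} items $Z_a$, and the \emph{pending} items $Q_a$. An item may belong to several of these sets, at the same level or at different ones. The items \emph{held} at level $a$ are $S_a\cup Z_a$. Define
\[
L_{<a}=\bigcup_{b<a}(S_b\cup Z_b),\qquad L_{\le a}=L_{<a}\cup S_a\cup Z_a,\qquad T_a=L_{<a}\cup S_a\cup Q_a.
\]
Thus $T_a$ is the target toward which $L_{\le a}$ is moving. The output is $X=L_{\le A}$. The \emph{potential} of level $a$ is
\[
\Phi_a=\frac{c(S_a)+\frac34c(Z_a)+2c(Q_a)}{2^a}+R_a(T_a)+\max\{R_a(T_a),R_a(L_{\le a})\},
\]
and we let $\Psi_a=\sum_{b\ge a}\Phi_b$.

Level $a$ is \emph{busy} if $Z_a\cup Q_a\ne\emptyset$. If it is not busy, then $T_a=L_{\le a}$ and $\Phi_a=c(S_a)/2^a+2R_a(L_{\le a})$. Level $a$ is \emph{settled} if it is not busy and $\Phi_a\le8\,\val_a(L_{<a})$.

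\paragraph{A step.}
Let $a$ be the highest level that is not settled. If $a$ is not busy, it first \emph{adopts} the plan $Q$ for level $a$ over the base $L_{<a}$, by setting
\[
(S_a,Z_a,Q_a)\leftarrow(\emptyset,S_a,Q).
\]
It then performs exactly one of the following operations.
\begin{itemize}[noitemsep]
\item \emph{Buy.} If $Q_a\ne\emptyset$, move one item from $Q_a$ to $S_a$.
\item \emph{Retire.} Otherwise, remove one item $j$ from $Z_a$. If $\cls(j)>a$, \emph{pass} $j$ to level $a+1$ by adding it to $S_{a+1}$.
\end{itemize}

\paragraph{An update.}
When $g$ is inserted, add $K_g\cap N_a$ to $S_a$ for every level $a$. When $g$ is deleted, leave all sets unchanged. In both cases, then perform $\lceil4000\,\omega(g)\rceil$ steps, stopping early only if all levels are settled.

\medskip
\noindent Steps are well defined. If $S_a=Q=\emptyset$ at a level that is not busy, then $\Phi_a=\val_a(L_{<a})$ and the level is settled. So a level is busy right after adopting a plan. Also, every rule preserves $S_a\cup Z_a\cup Q_a\subseteq W_a$. Hence $L_{<a}\subseteq N_{\le a+D}$ is a valid base, and no item is passed beyond level $A$.

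\subsection{Analysis}

\begin{obs}[Recourse]\label{obs:rec}
An update of $g$ changes $O(\omega(g))$ items of the output.
\end{obs}

\begin{proof}
The naive cover adds at most $k(g)\le\omega(g)$ items, and each step changes at most one item.
\end{proof}

\begin{obs}[Update Time]\label{obs:time}
If the penalties and the oracle can be evaluated in polynomial time, then so can each update.
\end{obs}

\begin{proof}
There are $O(\omega(g))$ steps, and each needs the plan and the potential of at most $A+1$ levels.
\end{proof}

\noindent We use the following fact repeatedly. During a step at level $a$, no higher level is busy. Also, for every $b>a$, the set $L_{\le b}\cup N_{<b}$ can only grow. Indeed, a retired item either moves to level $a+1\le b$, or has class $a$ and so lies in $N_{<b}$.

\begin{obs}[Legal Solution]\label{obs:legal}
The output is always a cover.
\end{obs}

\begin{proof}
We maintain the invariant that, for every level $a$ and active $g$, both $L_{\le a}\cup N_{<a}$ and $T_a\cup N_{<a}$ span $N_{\le a}$ under $g$. Deletions preserve it. Insertions only enlarge these sets, and establish it for the new function by \eqref{eq:naive}.

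A step at level $a$ does not affect lower levels, and it preserves the invariant at higher levels by the fact above. At level $a$ itself, adopting a plan leaves $L_{\le a}$ unchanged and establishes the invariant for the new $T_a$ by Observation~\ref{obs:plan}. Buying and retiring leave $T_a$ unchanged. Buying can only enlarge $L_{\le a}$. Retiring happens only when $Q_a=\emptyset$, so $L_{\le a}\supseteq T_a$ afterwards.

By induction on $a$, the invariant implies that $L_{\le a}$ itself spans $N_{\le a}$. Taking $a=A$ completes the proof.
\end{proof}

\begin{obs}[Potential]\label{obs:pot}
For every level $a$:
\begin{enumerate}[noitemsep]
\item An update of $g$, without its steps, raises $\Psi_a$ by at most $3\,\omega(g)$.
\item A step at a level $b\ge a$ lowers $\Psi_a$ by at least $\frac14$.
\item A step at a level $b<a$ does not raise $\Psi_a$, unless it passes an item $j$ to level $a$. In that case it raises $\Psi_a$ by at most $c(j)/2^a$.
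\end{enumerate}
\end{obs}

\begin{proof}
A deletion raises no potential. An insertion raises $\Phi_b$ by at most $k_b(g)+2R_{g,b}(\emptyset)$, which is at most $3R_{g,b}(\emptyset)$ by \eqref{eq:weight}. This proves the first item.

Consider a step at level $b$. It does not affect lower levels. By the fact above and (P1), it raises no penalty term of a higher level. So the only possible increase above level $b$ is $c(j)/2^{b+1}$ in $\Phi_{b+1}$, when an item $j$ is passed. This proves the third item.

It remains to examine $\Phi_b$. Suppose the step adopts a plan $Q$. Just before it does, we have $\val_b(L_{<b})<\Phi_b/8$. In terms of the sets at that moment, the potential after the adoption is at most
\[
\frac{\frac34c(S_b)+2c(Q)}{2^b}+R_b(L_{\le b})+2R_b(L_{<b}\cup Q)\;\le\;\tfrac34\Phi_b+2\,\val_b(L_{<b})\;\le\;\Phi_b.
\]
Buying $j$ leaves $T_b$ unchanged and can only enlarge $L_{\le b}$, so it lowers $\Phi_b$ by at least $c(j)/2^b\ge1$.

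When $j$ is retired, $T_b\subseteq L_{\le b}$ holds both before and after, so the maximum in $\Phi_b$ stays equal to $R_b(T_b)$. Thus $\Phi_b$ drops by $\frac34c(j)/2^b$, while $\Phi_{b+1}$ rises by at most $\frac12c(j)/2^b$. The net drop is at least $\frac14c(j)/2^b\ge\frac14$.
\end{proof}

\begin{cl}[Approximation Factor]\label{cl:approx}
Once an update and its steps are complete, $c(X)=O(\alpha\log F)\cdot c(Y)$ for every cover $Y$ of the current instance.
\end{cl}

\noindent Theorem~\ref{thm:bb} follows from Observations~\ref{obs:rec} and~\ref{obs:legal} and Claim~\ref{cl:approx}.

\subsubsection{Proof of Claim~\ref{cl:approx}}

View the execution as a sequence of \emph{events}, each of which is either an update (including the addition of the naive cover) or a step. A \emph{moment} is a point between events, and $\Psi_a(x)$ denotes the value of $\Psi_a$ at moment $x$. Let $t$ be the moment in the claim.

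The \emph{anchor} of level $a$ is the last moment $s_a\le t$ at which all levels $\ge a$ are settled. It exists because all levels are settled initially. Note that $s_0\le s_1\le\dots\le s_A$. Define:
\begin{itemize}[noitemsep]
\item $B_a=\Psi_a(s_a)$;
\item $E_a$, the total weight of the updates between $s_a$ and $t$;
\item $\mu_a=c(j)$ if $s_a<t$ and the first event after $s_a$ passes an item $j$ to level $a$, and $\mu_a=0$ otherwise;
\item $V_a=B_a+\mu_a/2^a$, with the convention $V_{-1}=0$;
\item $\Gamma=\max_a2^aB_a$.
\end{itemize}
We first show that little has happened since the anchor.

\begin{obs}\label{obs:short}
For every level $a$ we have $E_a\le V_a/800$ and $\Psi_a(t)\le V_a$. Moreover, $\Psi_a(x)\le2V_a$ for all moments $s_a\le x\le t$.
\end{obs}

\begin{proof}
At every moment $x$ with $s_a<x\le t$, some level $\ge a$ is not settled. So among the events between $s_a$ and $t$, only the first can be a step at a level below $a$. For the same reason, each update of a function $g$ in this period is followed by at least $4000\,\omega(g)$ steps, all at levels $\ge a$. By Observation~\ref{obs:pot},
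\[
0\le\Psi_a(t)\le V_a+3E_a-1000E_a,\qquad\text{and}\qquad\Psi_a(x)\le V_a+3E_a.
\]
All three assertions follow.
\end{proof}

\noindent A single item may be passed through many levels and be counted in many of the terms $\mu_a$. The next observation bounds the effect of this.

\begin{obs}\label{obs:mu}
We have $\mu_a\le\Gamma$ for every $a$, and $\sum_a\mu_a\le(D+2)\,\Gamma$.
\end{obs}

\begin{proof}
Clearly $\mu_0=0$. For the first assertion it suffices to show that $\mu_{b+1}\le\max\{\mu_b,2^bB_b\}$ for all $b<A$. Suppose that $\mu_{b+1}=c(j)>0$. At moment $s_{b+1}$, level $b$ holds $j$ and is not settled, so $s_b<s_{b+1}$. There are four ways in which level $b$ may have come to hold $j$.
\begin{itemize}
\item It held $j$ at moment $s_b$. The level was not busy then, so $j\in S_b$ and $c(j)\le2^bB_b$.
\item It received $j$ from level $b-1$ after $s_b$. Only the first event after $s_b$ can do this, so $c(j)=\mu_b$.
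\item It received $j$ from a naive cover after $s_b$. Then $c(j)=2^b$ and $E_b\ge1$, so $c(j)\le2^bV_b/800$ by Observation~\ref{obs:short}.
\item It bought $j$ after $s_b$. As the level was not busy at $s_b$, the plan containing $j$ was adopted after $s_b$. By Observation~\ref{obs:short}, the value of this plan was at most $2V_b/8$, so $c(j)\le2^bV_b/4$.
\end{itemize}
In the last two cases, $c(j)\le\frac12\cdot2^bV_b=\frac12(2^bB_b+\mu_b)\le\max\{\mu_b,2^bB_b\}$, as required.

For the second assertion, an item passed to level $a$ lies in $W_a$. Hence $\mu_a>0$ implies $2^a\le\mu_a\le\min\{\Gamma,2^{a+D}\}$. At most $D$ levels satisfy $2^a\le\Gamma<2^{a+D}$, and each contributes at most $\Gamma$. The levels with $2^{a+D}\le\Gamma$ contribute a geometric sum of at most $2\Gamma$.
\end{proof}

\noindent We now apply robustness at the anchors. Write $\Lambda_a=\Lambda_a(Y)$.

\begin{obs}\label{obs:rec2}
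For every level $a$,
\[
2^aB_a\;\le\;\tfrac1{16}\big(2^aV_a+2^{a-1}V_{a-1}\big)+25\alpha\tau\cdot2^a\Lambda_a.
\]
\end{obs}

\begin{proof}
All sets, penalties and potentials in this proof refer to moment $s_a$. All levels $\ge a$ are settled at this moment, and $Y$ is a cover after further updates of total weight $E_a$. By Lemma~\ref{lem:robust},
\begin{equation}\label{eq:anchor}
B_a\le8\sum_{b\ge a}\val_b(L_{<b})\le\frac8\tau\sum_{b\ge a}R_b(L_{<b})+24E_a+24\alpha\tau\Lambda_a.
\end{equation}
For $b\ge1$, property (P3) gives $R_b(L_{<b})\le2R_{b-1}(L_{\le b-1})\le2\Phi_{b-1}$.

Suppose $a\ge1$. The sum on the right of \eqref{eq:anchor} is then at most $2\Psi_{a-1}(s_a)$. Since $s_{a-1}\le s_a\le t$, this is at most $4V_{a-1}$ by Observation~\ref{obs:short}. Using $\tau=1024$ and $E_a\le V_a/800$, we get
\[
B_a\le\tfrac1{32}V_{a-1}+\tfrac1{32}V_a+24\alpha\tau\Lambda_a.
\]

Suppose $a=0$. By the second part of Lemma~\ref{lem:robust}, the sum is at most $R_0(\emptyset)+2B_0\le E_0+\Lambda_0+2V_0$. Hence
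\[
B_0\le\tfrac1{64}V_0+25E_0+25\alpha\tau\Lambda_0\le\tfrac1{16}V_0+25\alpha\tau\Lambda_0.
\]
Multiplying by $2^a$ gives the assertion in both cases.
\end{proof}

\noindent We use Observation~\ref{obs:rec2} twice. First we take the maximum over $a$. By Observation~\ref{obs:mu}, $2^aV_a=2^aB_a+\mu_a\le2\Gamma$ for every $a$. With Observation~\ref{obs:spread}, this yields $\Gamma\le\frac14\Gamma+50\alpha\tau\,c(Y)$, and so
\begin{equation}\label{eq:gamma}
\Gamma\le67\alpha\tau\,c(Y).
\end{equation}
Next we sum over $a$. Let $M=\sum_a2^aV_a$. By Observations~\ref{obs:spread} and~\ref{obs:mu} and by \eqref{eq:gamma},
\[
M=\sum_a2^aB_a+\sum_a\mu_a\;\le\;\tfrac18M+50\alpha\tau(D+2)\,c(Y)+67\alpha\tau(D+2)\,c(Y).
\]
Thus $M=O(\alpha\log F)\cdot c(Y)$. Finally, at moment $t$, Observation~\ref{obs:short} gives
\[
c(X)\le\sum_a\big(c(S_a)+c(Z_a)\big)\le\tfrac43\sum_a2^a\Psi_a(t)\le\tfrac43M.
\]
This proves Claim~\ref{cl:approx}, and with it Theorem~\ref{thm:bb}. \qed

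\section{Penalties and Oracles: From Exponential to Polynomial Time}\label{sec:pen}

It remains to supply penalty systems of small weight, along with oracles for them. The example in Section~\ref{sec:warm} shows the tension between the two goals. A small weight requires level $a$ to pay little attention to the expensive part of a function. A greedy oracle needs to see that part, because covering it may be the first step toward spanning the cheap items. We let the level see a window of expensive classes, but only through a concave function.

\subsection{Penalty Description}

For $d\in\{0,D\}$, define a discounted residual and a discounted size of the naive cover:
\[
\rho^d_{g,a}(P)=\sum_{e\ge0}2^{-e-1}\,g(N_{\le a+d+e}\mid P\cup N_{<a}),\qquad\kappa_{g,a}=\sum_{i\ge a}2^{a-i}\,k_i(g).
\]
The sets $N_{\le a+d+e}$ equal $N$ for $e\ge A$, so $\rho^d_{g,a}$ takes $O(A)$ value queries to evaluate.

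\begin{obs}\label{obs:rho}
For $d\in\{0,D\}$, the maps $\rho^d_{g,a}$ form a penalty system of weight at most $(d+2)\,w(g)$.
\end{obs}

\begin{proof}
Property (P1) is immediate. The coefficients $2^{-e-1}$ sum to $1$, and each residual in the sum is at least $g(N_{\le a}\mid P\cup N_{<a})$, which gives (P2). For (P3), shift the index by one and condition on a smaller set:
\[
\rho^d_{g,a+1}(P)\le\sum_{e\ge1}2^{-e}\,g(N_{\le a+d+e}\mid P\cup N_{<a})\le2\rho^d_{g,a}(P).
\]
Property (P4) follows from
\begin{equation}\label{eq:sym}
g(T\mid S)-g(T\mid S\cup U)=g(U\mid S)-g(U\mid S\cup T),
\end{equation}
whose right side is at most $\sum_{j\in U}g(\{j\})$.

For the weight, let $m_i=g(N_{\le i}\mid N_{<i})$, so that $\sum_im_i=w(g)$. Then $g(N_{\le a+d+e}\mid N_{<a})=\sum_{i=a}^{a+d+e}m_i$. For fixed $e$, each $m_i$ is counted by at most $d+e+1$ levels $a$. Finally, $\sum_{e\ge0}2^{-e-1}(d+e+1)=d+2$.
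\end{proof}

\noindent Now fix $\delta\in[0,\frac12]$ and define
\begin{equation}\label{eq:pen}
R^\delta_{g,a}(P)=\varphi_{g,a}\big(\rho^D_{g,a}(P)\big),\qquad\text{where}\qquad\varphi_{g,a}(x)=\min\big\{x,\ \kappa_{g,a}^{1-\delta}x^\delta\big\}.
\end{equation}
For $\delta=0$ this means $\varphi_{g,a}(x)=\min\{x,\kappa_{g,a}\}$. The function $\varphi_{g,a}$ is concave, nondecreasing and $1$-Lipschitz on $[0,\infty)$, and it vanishes at $0$.

\begin{cl}\label{cl:weight}
The maps $R^\delta_{g,a}$ form a penalty system of weight $O\big(k(g)^{1-\delta}(w(g)h(g))^\delta\big)$.
\end{cl}

\begin{proof}
Properties (P1) and (P4) carry over from $\rho^D_{g,a}$ by the properties of $\varphi_{g,a}$ just listed. Property (P2) carries over because $\varphi_{g,a}(x)\ge\min\{x,\kappa_{g,a}\}\ge\min\{x,k_a(g)\}$. For (P3), note that $\kappa_{g,a+1}\le2\kappa_{g,a}$ and $\rho^D_{g,a+1}\le2\rho^D_{g,a}$. The expression $\min\{x,\kappa^{1-\delta}x^\delta\}$ is monotone in both $x$ and $\kappa$, and it doubles when both are doubled.

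We bound the weight in two ways, dropping $g$ from the notation. We have $\sum_a\kappa_a\le2k$, which already settles the case $\delta=0$. For $\delta>0$, H\"older's inequality and Observation~\ref{obs:rho} give
\[
\omega\le\sum_a\kappa_a^{1-\delta}\rho^D_a(\emptyset)^\delta\le(2k)^{1-\delta}\big((D+2)w\big)^\delta.
\]
Next, let $q\le\min\{k,1+\log C\}$ be the number of classes $i$ with $k_i>0$. Using $\rho^D_a(\emptyset)\le w$, the subadditivity and concavity of $x\mapsto x^{1-\delta}$, and $\delta\le\frac12$, we get
\[
\omega\le w^\delta\sum_a\sum_{i\ge a}2^{(1-\delta)(a-i)}k_i^{1-\delta}\le4w^\delta\sum_ik_i^{1-\delta}\le4k^{1-\delta}(qw)^\delta.
\]
Since $\min\{q,D+2\}=O(h)$, the smaller of the two bounds proves the claim.
\end{proof}

\subsection{The Exhaustive Oracle}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Use the penalties \eqref{eq:pen} with $\delta=0$, whose weight is $O(k(g))$. Let the oracle return a set $Q^0\subseteq W_a$ that minimizes
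\[
\tau\,c(Q^0)/2^a+R_a(P\cup Q^0),
\]
with ties broken by a fixed rule. Comparing with the empty set gives (O1). Comparing with $U$, and using $R_a(P\cup U)\le R_a(U)$, gives (O2) with $\alpha=1$. Now apply Theorem~\ref{thm:bb}.
\end{proof}

\subsection{The Greedy Oracle}

The \emph{greedy oracle} starts from $Q^0=\emptyset$. As long as some $j\in W_a$ satisfies
\[
R_a(P\cup Q^0)-R_a(P\cup Q^0+j)\ge\tau\,c(j)/2^a,
\]
it adds the first such $j$, in a fixed order, to $Q^0$. It stops after at most $|N|$ additions.

\begin{obs}\label{obs:greedy}
Suppose that for all $g$ and $a$, and all $S,U\subseteq N_{\le a+D}$,
\begin{equation}\label{eq:weak}
R_{g,a}(S)-R_{g,a}(S\cup U)\le\alpha\sum_{j\in U}\big(R_{g,a}(S)-R_{g,a}(S+j)\big).
\end{equation}
Then the greedy oracle is an $\alpha$-oracle.
\end{obs}

\begin{proof}
Summing the selection condition over the added items gives (O1). For (O2), sum \eqref{eq:weak} over the active functions with $S=P\cup Q^0$. Since the oracle has stopped, this gives $R_a(S)\le R_a(S\cup U)+\alpha\tau\,c(U)/2^a$ for every $U\subseteq W_a$. Finally, $R_a(S\cup U)\le R_a(U)$.
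\end{proof}

\begin{cl}\label{cl:elastic}
For $\delta\in(0,\frac12]$, the penalties $R^\delta_{g,a}$ satisfy \eqref{eq:weak} with $\alpha=1/\delta$.
\end{cl}

\begin{proof}
Write $\rho=\rho^D_{g,a}$ and $\varphi=\varphi_{g,a}$. For $S\subseteq N_{\le a+D}$, the set $S\cup N_{<a}$ is contained in every set $N_{\le a+D+e}$ in the definition of $\rho$. Hence $\rho(S)$ equals a constant minus $g(S\cup N_{<a})$. Let
\[
x=\rho(S),\qquad x'=\rho(S\cup U),\qquad x_j=\rho(S)-\rho(S+j)\quad\text{for }j\in U.
\]
Submodularity of $g$ then gives $x-x'\le\sum_{j\in U}x_j$.

If $\varphi(x)=0$ there is nothing to prove, so assume $\varphi(x)>0$. The left derivative of $\varphi$ at $x$ equals $\varphi(x)/x$ when $x\le\kappa_{g,a}$, and $\delta\varphi(x)/x$ otherwise. By concavity,
\[
\varphi(x)-\varphi(x-x_j)\ge\delta\,\frac{\varphi(x)}x\,x_j.
\]
Concavity and $\varphi(0)=0$ also give $\varphi(x')\ge\varphi(x)\,x'/x$. Therefore
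\[
\varphi(x)-\varphi(x')\le\frac{\varphi(x)}x(x-x')\le\frac{\varphi(x)}x\sum_{j\in U}x_j\le\frac1\delta\sum_{j\in U}\big(\varphi(x)-\varphi(x-x_j)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Use the penalties \eqref{eq:pen} with the greedy oracle. By Observation~\ref{obs:greedy} and Claim~\ref{cl:elastic}, it is a $\frac1\delta$-oracle. Theorem~\ref{thm:bb} and Claim~\ref{cl:weight} give the approximation and the recourse, and Observation~\ref{obs:time} gives the running time.
\end{proof}

\noindent For 3-increasing functions, the penalty needs neither the window nor the concave function. The reason is that their mutual coverage has diminishing returns, as exploited in \cite{GL20}. We include the argument.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Use the penalties $\rho^0_{g,a}$, whose weight is at most $2w(g)$ by Observation~\ref{obs:rho}. By Theorem~\ref{thm:bb} and Observations~\ref{obs:time} and~\ref{obs:greedy}, it suffices to verify \eqref{eq:weak} with $\alpha=1$. This follows by adding the items of $U$ one at a time, once we show that for every set $T$ and item $j$ the decrement
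\[
I(S)=g(T\mid S)-g(T\mid S+j)=g(j\mid S)-g(j\mid S\cup T)
\]
is nonincreasing in $S$. The second equality is \eqref{eq:sym}, and it shows that $I\ge0$.

We compare $I(S+i)$ with $I(S)$ for $i\notin S$. If $j\in S+i$, then $I(S+i)=0$. If $i\in T$ or $j\in T$, then adding $i$ leaves $g(j\mid S\cup T)$ unchanged and cannot raise $g(j\mid S)$.

In the remaining case, let $T\setminus S=\{l_1,\dots,l_r\}$ and $S_p=S\cup\{l_1,\dots,l_{p-1}\}$. Then
\[
I(S)=\sum_{p=1}^r\big(g(j\mid S_p)-g(j\mid S_p+l_p)\big).
\]
The items $i,j,l_p$ are distinct and lie outside $S_p$. By \eqref{eq:three}, no term increases when $i$ is added to $S$.
\end{proof}

\end{document}
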